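\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Fano Manifolds of Large Index as Zero Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
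Many Fano manifolds have been constructed as zero loci of sections of homogeneous vector bundles on GIT quotients of vector spaces. We prove that in a stable range there are no others. Let $X$ be a Fano manifold with globally generated bundles $W_i$ of rank $r_i$, without trivial summands, such that $-K_X=\sum\theta_i\,c_1(W_i)$ and $\theta_i\geq r_i$. We show that the defect $\dim X-\sum r_i(\theta_i-r_i)$ is non-negative, and that it vanishes only for products of Grassmannians. If the ranks and the defect are fixed and the $\theta_i$ are large, we show that $X$ is the zero locus of a regular section of a homogeneous bundle on a projective GIT quotient of a vector space, and that it belongs to one of finitely many infinite series.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give numerical conditions which force a Fano manifold to be a zero locus in a GIT quotient of a vector space. Each family of Fano manifolds of dimension at most three has such a model~\cite{CCGK}. In dimension four, systematic searches have been carried out in Grassmannians~\cite{Kuchle}, toric varieties~\cite{CKP} and quiver flag varieties~\cite{Kal}. The last of these, by Coates, Kalashnikov and Kasprzyk, was motivated by the hope that these constructions account for most Fano manifolds. A search starts from the ambient space, so it cannot detect what it misses. For that one needs a theorem which starts from the Fano manifold and produces the ambient space and the equations.

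The classical theorems of this kind concern an $n$-dimensional Fano manifold with $-K_X=\theta H$ and small coindex $n+1-\theta$. Coindex at most one is due to Kobayashi--Ochiai~\cite{KO}, coindex two to Fujita~\cite{Fujita}, and coindex three to Mukai~\cite{Mukai}, whose method was to find a vector bundle that maps $X$ to a Grassmannian. The coindex is a poor measure of complexity for non-Abelian quotients, as it is already unbounded for Grassmannians of planes. We therefore replace $H$ by a collection of globally generated vector bundles $W_1,\dots,W_\rho$, and the coindex by the \emph{defect}
\[
\delta=\dim X-\sum_{i=1}^\rho r_i(\theta_i-r_i),\qquad\text{where } r_i=\rk W_i \text{ and } -K_X=\sum_{i=1}^\rho\theta_i\,c_1(W_i).
\]
For a quiver flag zero locus, the defect depends only on the degrees and ranks of the equations and on the arrows that do not start at the source.

We first prove a non-Abelian Kobayashi--Ochiai theorem: $\delta\geq0$, with equality only for products of Grassmannians (Theorem~\ref{thm:KO}). Our main result, Theorem~\ref{thm:main}, treats all values of the defect and places no restriction on the Picard rank. It says that if the $\theta_i$ are large compared with $\delta$ and the ranks, then $X$ is cut out of a projective quotient $V\git G_0$ by a regular section of a sum of products of Schur powers of the $W_i$. Here $G_0$ is a reductive subgroup of $\prod\GL(r_i)$ and $V$ is a representation of $G_0$. Up to adding standard representations to $V$, which for a quiver means adding arrows at the source, there are only finitely many possibilities for the group, the representation and the bundle. In particular the number of deformation families stays bounded as the dimension grows.

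For one very ample line bundle, the corresponding statement follows from the boundedness of Fano manifolds~\cite{KMM} and the theorem that a smooth variety of bounded degree and large dimension is a complete intersection~\cite{BV,Hartshorne}. Erman--Sam--Snowden~\cite{ESS} derived the latter from the work of Ananyan--Hochster on Stillman's conjecture~\cite{AH}. We borrow from them the idea of comparing a small subalgebra with the codimension of the singular locus. Their theorem does not apply directly, because the codimension of $X$ in the product of Grassmannians defined by the $W_i$ is unbounded, even for quiver flag varieties. We work instead with the ring of functions on the frame bundle of the $W_i$, a non-Abelian analogue of the Cox ring in which the arrows of a quiver appear as generators. For line bundles, Theorem~\ref{thm:KO} is an elementary relative of the generalized Mukai conjecture, a proof of which has recently been announced~\cite{OpenAI}.

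Our results have two limitations. We assume, rather than prove, that the globally generated bundles $W_i$ exist. Also, our bound on the $\theta_i$ is large and is not made explicit, so the question of whether every Fano fourfold is a zero locus remains open.

\section{Vector polarisations}

We work over $\C$. Fano manifolds are connected, and we count a point as a Fano manifold. As in~\cite{Kal}, $\Gr(m,r)$ denotes the Grassmannian of $r$-dimensional quotients of $\C^m$. Throughout we fix positive integers $\br=(r_1,\dots,r_\rho)$, and write
\[
r=r_1+\dots+r_\rho,\qquad G=\GL(r_1)\times\dots\times\GL(r_\rho).
\]

\subsection{The defect}

\begin{mydef}
A \emph{vector polarisation} of rank $\br$ and index $(\theta_1,\dots,\theta_\rho)$ on a Fano manifold $X$ is a tuple $W=(W_1,\dots,W_\rho)$ of globally generated vector bundles, with ranks $r_i$ and determinants $H_i$, such that:
\begin{itemize}
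\item $-K_X=\sum_i\theta_iH_i$, where the $\theta_i$ are integers with $\theta_i\geq r_i$;
\item $H^0(X,W_i^*)=0$ whenever $\theta_i>r_i$.
\end{itemize}
The \emph{defect} of $(X,W)$ is $\delta=\dim X-\sum_ir_i(\theta_i-r_i)$.
\end{mydef}

As $W_i$ is globally generated, the condition $H^0(X,W_i^*)=0$ says that $W_i$ has no trivial summand. The $H_i$ are nef, so any combination of them with all coefficients positive is ample. Let $P\to X$ be the principal $G$-bundle of frames of the $W_i$. A representation $\Lambda$ of $G$ gives a vector bundle $\Lambda_X$ on $X$, whose sections are the equivariant maps $P\to\Lambda$. The standard representation $\C^{r_i}$ gives $W_i$.

\begin{eg}
If $W$ is a single line bundle then $\delta=\dim X+1-\theta$ is the coindex.
\end{eg}

\begin{eg}\label{eg:quiver}
Let $X$ be a quiver flag variety, with its tautological bundles~\cite[\S2]{Kal}. Let $s_i$ be the sum of the ranks at the tails of the arrows into $i$, and $s_i'$ the sum of the ranks at the heads of the arrows out of $i$. Then $\dim X=\sum r_i(s_i-r_i)$ and $\theta_i=s_i-s_i'$. If $\theta_i\geq r_i$ for all $i$, we obtain a vector polarisation with
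\[
\delta=\sum_{\text{arrows } i\to j,\ i\neq0}r_ir_j.
\]
Passing to the zero locus of a regular section of $E_X$, where $E$ is a polynomial representation of $G$ that is homogeneous of degree $d$, adds $(d-1)\dim E$ to this number. Adding arrows at the source increases the $\theta_i$ and does not change $\delta$.
\end{eg}

\subsection{Two vanishing lemmas}

\begin{lem}\label{lem:kodaira}
Let $W$ be a vector polarisation on $X$. Let $\Lambda$ be a representation of $G$ such that each weight $(\lambda_{i,a})$ of $\Lambda$ satisfies $\lambda_{i,a}\geq r_i-\theta_i$ for all $i$ and $a$. Then $H^q(X,\Lambda_X)=0$ for $q>0$.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ is irreducible, with highest weight $\lambda$. Let $\Fl\to X$ be the fibre product of the full flag bundles of the $W_i$. Write $\ell_{i,1}+\dots+\ell_{i,a}$ for the determinant of the tautological rank $a$ quotient of $W_i$. These determinants are nef, and their sum is ample. By the Borel--Weil theorem, $\Lambda_X$ has the same cohomology as the line bundle $L=\sum\lambda_{i,a}\ell_{i,a}$. Now
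\[
L-K_{\Fl}=\sum_{i,a}(\lambda_{i,a}+\theta_i+r_i+1-2a)\,\ell_{i,a}.
\]
For each $i$ the coefficients decrease strictly with $a$, and the last one is positive. So $L-K_{\Fl}$ is ample, and Kodaira vanishing applies.
\end{proof}

\begin{lem}\label{lem:slope}
Suppose that $\theta_i>r_i$ for all $i$. Let $n=\dim X$ and $d=(-K_X)^n$. A tensor product of $a$ bundles of the form $W_i$ and $k$ bundles of the form $W_i^*$ has no non-zero sections if $k>ard$.
\end{lem}

\begin{proof}
Take slopes with respect to $-K_X$. A non-zero torsion-free quotient of $W_i$ is globally generated, so it has non-negative degree. If the degree were zero then its double dual would be trivial, contradicting $H^0(W_i^*)=0$. Thus $\mu_{\max}(W_i^*)\leq-1/r$ and $\mu_{\max}(W_i)\leq\deg W_i\leq d$. In characteristic zero $\mu_{\max}$ is additive under tensor products, so the bundle in question has $\mu_{\max}\leq ad-k/r<0$.
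\end{proof}

\subsection{Linear sections}

\begin{prop}\label{prop:cut}
Let $W$ be a vector polarisation on $X$, and suppose that $\theta_i>r_i$. The zero locus $X'$ of a general section of $W_i$ is non-empty, smooth, connected and Fano. The restriction of $W$ is a vector polarisation on $X'$ with the same defect, and with $\theta_i$ lowered by one.
\end{prop}

\begin{proof}
By Bertini's theorem $X'$ is either empty or smooth of codimension $r_i$. In both cases $\cO_{X'}$ is resolved by the Koszul complex $\bigwedge^\bullet W_i^*$. Let $p\geq1$. A non-zero section of $\bigwedge^pW_i^*$ could be contracted with $p-1$ sections of $W_i$ to give a non-zero section of $W_i^*$, so there is none. Lemma~\ref{lem:kodaira} now shows that $\bigwedge^pW_i^*$ has no cohomology at all. Hence $H^0(\cO_{X'})=\C$, and $X'$ is non-empty and connected.

By adjunction $-K_{X'}=\sum_j\theta_j'H_j$, where $\theta_i'=\theta_i-1$ and $\theta'_j=\theta_j$ for $j\neq i$. This class is ample. Suppose that $\theta_j'>r_j$. Then Lemma~\ref{lem:kodaira} applies to $\bigwedge^pW_i^*\otimes W_j^*$, whether or not $j=i$. Together with $H^0(X,W_j^*)=0$, the Koszul complex gives $H^0(X',W_j^*)=0$.
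\end{proof}

\begin{thm}\label{thm:KO}
The defect of a vector polarisation is non-negative. If it is zero then $X\cong\prod_i\Gr(\theta_i,r_i)$, and the $W_i$ are the tautological quotient bundles.
\end{thm}

\begin{proof}
Choose $\theta_i-r_i$ general sections of each $W_i$. By Proposition~\ref{prop:cut} their common zero locus is non-empty, of dimension $\delta$. So $\delta\geq0$. Since $X$ is proper, the common zero locus is then non-empty for every choice of sections.

Suppose that $\delta=0$. Let $M=\prod_i\Gr(\theta_i,r_i)$, with tautological sequences $0\to S_i\to\cO^{\theta_i}\to Q_i\to0$, and set $h_i=\det Q_i$. Choose general maps $\cO^{\theta_i}\to W_i$, and let $\widetilde X\subset X\times M$ be the locus where all the compositions $S_i\to W_i$ vanish. On $\widetilde X$ there are induced maps $Q_i\to W_i$. As the $W_i$ are globally generated, Bertini's theorem shows that $\widetilde X$ is smooth of pure dimension $\dim X$, and that the determinant of $Q_i\to W_i$ vanishes along an effective divisor $D_i\sim H_i-h_i$, possibly empty. The projection $\widetilde X\to X$ is injective away from the $D_i$, so $\widetilde X$ is irreducible.

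The projection $\widetilde X\to M$ is surjective by the first paragraph, and $\dim\widetilde X=\dim M$. Its ramification divisor is effective, with class
\[
K_X+\sum_ic_1(S_i^*\otimes W_i)=\sum_i\big({-\theta_iH_i}+(\theta_i-r_i)H_i+r_ih_i\big)\sim-\sum_ir_iD_i.
\]
Therefore the ramification divisor and all of the $D_i$ are zero. Thus $\widetilde X\to M$ is \'etale, and hence an isomorphism. Also $Q_i\cong W_i$, and the bijection $\widetilde X\to X$ is an isomorphism.
\end{proof}

\section{Functions on the frame bundle}

From now on we assume that $\theta_i>r_i$ for all $i$. Set
\[
R=\cO(P),\qquad Z=\Spec R.
\]
Since $(R\otimes\Lambda)^G=H^0(X,\Lambda_X)$, the isotypic components of $R$ are finite-dimensional and $R^G=\C$.

\subsection{The boundary}

\begin{prop}\label{prop:cone}
The ring $R$ is a finitely generated, normal, Cohen--Macaulay domain. The frame bundle $P$ is an open subset of $Z$, and its complement has codimension at least $\min_i(\theta_i-r_i)$.
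\end{prop}

\begin{proof}
We reduce to the case of a torus. Let $Y\to X$ be the fibre product of the bundles of lines in $\Hom(W_i,\C^{r_i})$, and let $\xi_i$ be the duals of the tautological line bundles. The $\xi_i$ are nef, and
\[
-K_Y=\sum_j r_j^2\xi_j+\sum_j(\theta_j-r_j)H_j
\]
is ample. Let $\widehat Y\to Y$ be the principal bundle under $T=(\C^*)^{2\rho}$ defined by the $\xi_j$ and the $H_j$. Fano manifolds are Mori Dream Spaces~\cite[Corollary~1.3.2]{BCHM}, so the normal ring $A=\cO(\widehat Y)$ is finitely generated. Some character of $T$ gives an ample class on $Y$. Hence $\widehat Y$ is open in $\Spec A$, with complement of codimension at least two.

Fix $i$, and let $k=\theta_i-r_i$. Take general divisors $D_1,\dots,D_k\in|H_i|$ and a small rational $\epsilon>0$, and set $D=(1-\epsilon)\sum D_j$. Then $(Y,D)$ is klt and $-(K_Y+D)$ is ample. Write $\widehat D$ for the corresponding $\Q$-Cartier divisor on $\Spec A$. We claim that $(\Spec A,\widehat D)$ is klt. This is a version for pairs of a known property of Cox rings~\cite{GOST,KawamataOkawa}, and we include the argument.

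Let $C$ be a rational multiple of a general very ample divisor, chosen so that $(Y,D+C)$ is klt and $K_Y+D+C\sim_\Q0$. For sufficiently divisible $m$ there is a rational $m$-canonical form on $Y$ with divisor $-m(D+C)$. Its product with the $m$th power of the invariant volume form on $T$ is a rational $m$-canonical form on $\Spec A$ with divisor $-m(\widehat D+\widehat C)$. Thus $\Spec A$ is $\Q$-Gorenstein. By equivariant resolution, it is enough to consider $T$-invariant divisorial valuations $v$ with centre on $\Spec A$. Birationally $\widehat Y$ is $Y\times T$, and $v$ is monomial in the coordinates on $T$. There are two cases.
\begin{itemize}
\item The restriction of $v$ to $\C(Y)$ is a positive multiple $c\cdot\operatorname{ord}_F$ of a divisorial valuation. Then the log discrepancy of $v$ for $\widehat D+\widehat C$ is $c$ times that of $F$ for $D+C$, which is positive.
\item The restriction of $v$ to $\C(Y)$ is trivial. Then the log discrepancy of $v$ for $\widehat D+\widehat C$ is zero. In this case $v$ is given by a non-zero linear form on the characters of $T$, which is non-negative on effective classes. It is therefore positive on ample classes, and $v(\widehat C)>0$.
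\end{itemize}
In both cases the log discrepancy of $v$ for $\widehat D$ is positive, proving the claim.

In particular $A$ is Cohen--Macaulay. Recall that if $\Q$-Cartier divisors $B_j$ all pass through one point of a $\Q$-Gorenstein variety, and $\sum b_jB_j$ is log canonical there, then $\sum b_j$ is at most the dimension~\cite[Theorem~18.22]{Kollar}. The common zero locus in $\Spec A$ of the sections of $H_i$ lies on every $\widehat D_j$. Slicing by general hyperplanes, we find that each of its components has codimension at least $(1-\epsilon)k$, and hence at least $k$.

A point of $\widehat Y$ consists of $x\in X$ together with, for each $j$, a non-zero map $\phi_j\colon W_{j,x}\to\C^{r_j}$ and a generator of $\det W_{j,x}$. The function $\Delta=\prod\det\phi_j$ is non-zero exactly on $P\times(\C^*)^\rho$. So $A[\Delta^{-1}]$ is a Laurent polynomial ring over $R$. It follows that $R$ is finitely generated, normal and Cohen--Macaulay, and that the common zero locus $Z^{(i)}\subset Z$ of the sections of $H_i$ has codimension at least $\theta_i-r_i$.

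Finally, let $g$ be a section of a positive multiple of the ample class $\sum H_i$. The locus $\{g\neq0\}\subset P$ is affine, and so equals $\Spec R[g^{-1}]$. Taking $g$ to be a product of sections of the $H_i$, we see that $P=Z\setminus\bigcup_iZ^{(i)}$.
\end{proof}

The last paragraph also shows that $P$ is the semistable locus of $Z$ for the character $\chi=\prod_i\det_i$ of $G$. As $R^G=\C$, there is exactly one closed orbit in $Z$. It is contained in every non-empty closed invariant subset.

\subsection{Reduction to a bounded family}

\begin{lem}\label{lem:restrict}
Suppose that $\theta_j\geq2r+2$ for all $j$. Let $X'$ be the zero locus of a general section of $W_i$, and let $P'\to X'$ be the frame bundle. The zero scheme of the corresponding map $Z\to\C^{r_i}$ is $\Spec\cO(P')$, and has codimension $r_i$ in $Z$.
\end{lem}

\begin{proof}
Call this zero scheme $Z'$. Each of its components has codimension at most $r_i$, whereas $Z\setminus P$ has codimension at least $r_i+2$. So $Z'$ has pure codimension $r_i$, and the smooth variety $P'=Z'\cap P$ has complement of codimension at least two in $Z'$. As $Z$ is Cohen--Macaulay, so is $Z'$. Hence $Z'$ is normal and $\cO(Z')=\cO(P')$.
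\end{proof}

\begin{prop}\label{prop:bounded}
Fix $\br$ and $\delta$. The pairs $(X_0,W)$ of rank $\br$ and defect $\delta$ with every $\theta_i$ equal to $2r+2$ form a bounded family. Moreover there is a finite list of pairs $(V',F)$ of representations of $G$ such that, for each $(X_0,W)$, the associated affine variety $Z_0$ is equivariantly isomorphic to the zero scheme of an equivariant polynomial map $V'\to F$ for some pair on the list.
\end{prop}

\begin{proof}
The dimension $n_0$ of $X_0$ is fixed, and Fano manifolds of a given dimension form a bounded family~\cite{KMM}. Each $W_i$ is generated by $n_0+r_i$ sections, so is pulled back along a map to $\Gr(n_0+r_i,r_i)$. The graph of this map has bounded degree, because $H_i$ and $-K_{X_0}-H_i$ are nef. This proves the first statement.

For the second, we use Noetherian induction on the base of a family. Over the generic point of the base, the ring of functions on the frame bundle is finitely generated by Proposition~\ref{prop:cone}. Choose an equivariant presentation of it, and spread this out. Over a dense open subset of the base, the resulting affine varieties are normal and contain the frame bundles with complement of codimension at least two. They are therefore the varieties $Z_0$.
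\end{proof}

In particular $(-K_{X_0})^{n_0}$ is bounded, and so is $h^0(X_0,\Lambda_{X_0})$ for each fixed representation $\Lambda$.

\section{The structure theorem}

\subsection{Statement and examples}

\begin{thm}\label{thm:main}
Fix $\br$ and $\delta$. There are an integer $\theta_0\geq 2r+2$ and finitely many triples $(G_0,N,E)$, where $G_0\subset G$ is a reductive subgroup, $N$ is a representation of $G_0$, and $E$ is a polynomial representation of $G$, with the following property.

Let $X$ be a Fano manifold with a vector polarisation of rank $\br$ and defect $\delta$, such that $\theta_i\geq\theta_0$ for all $i$. Then for one of these triples there is a $G_0$-equivariant polynomial map
\[
s\colon V\to E,\qquad V=N\oplus\bigoplus_{i=1}^\rho\Hom(\C^{\theta_i-2r-2},\C^{r_i}),
\]
such that:
\begin{enumerate}
\item $\C[V]^{G_0}=\C$, so that $V\git_\chi G_0$ is projective;
\item $s^{-1}(0)$ is a normal complete intersection of codimension $\dim E$;
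\item the $\chi$-semistable locus in $s^{-1}(0)$ is a principal $G_0$-bundle over $X$, and $W_i$ is the vector bundle associated to $\C^{r_i}$.
\end{enumerate}
\end{thm}

In other words, $X$ lies in the open part of $V\git_\chi G_0$ over which $G_0$ acts freely, and is the zero locus of a regular section of the homogeneous vector bundle defined by $E$. Taking $\rho=1$ gives:

\begin{cor}
Fix $r$ and $c$. Let $X$ be an $n$-dimensional Fano manifold, and let $W$ be a globally generated bundle of rank $r$ on $X$ with no trivial summand. Suppose that $-K_X=\theta\,c_1(W)$ for an integer $\theta\geq n/r-c$. If $n$ is sufficiently large then $X$ is the zero locus of a regular section of a sum of Schur powers of $W$ on a projective GIT quotient of a vector space by a reductive subgroup of $\GL(r)$.
\end{cor}

\begin{proof}
The defect lies between $0$ and $rc+r^2$.
\end{proof}

\begin{cor}
For each $(\theta_1,\dots,\theta_\rho)$ with all $\theta_i\geq\theta_0$, the number of deformation families of Fano manifolds that occur in Theorem~\ref{thm:main} is at most a constant depending only on $\br$ and $\delta$.
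\end{cor}

\begin{proof}
Fix a triple for which (1) holds. The equivariant maps $V\to E$ form a finite-dimensional vector space. Consider those maps whose semistable zeroes are all transverse, stable, and have trivial stabiliser. As $V\git_\chi G_0$ is projective they form an open subset, over which the zero loci vary in a smooth projective family. So each triple contributes at most one deformation family.
\end{proof}

\begin{eg}
In Example~\ref{eg:quiver} we have $G_0=G$, and the arrows $i\to j$ with $i\neq0$ give summands $\Hom(\C^{r_i},\C^{r_j})$ of $N$. More general representations are needed too. The Grassmann bundle of rank $r_2$ quotients of $\cO^{m}\oplus\Sym^2W_1$ over a Grassmannian has defect independent of $m$, and gives a summand $\Hom(\Sym^2\C^{r_1},\C^{r_2})$. A double cover of a Grassmannian gives a summand $\det^k$, with $E=\det^{2k}$. In this case the ambient space is a cone, whose vertex does not lie on $X$. A proper subgroup $G_0$ occurs, for instance, when $W_1\cong W_2$.
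\end{eg}

\begin{eg}
Some lower bound on the index is necessary. The Pl\"ucker line bundle on $\Gr(5,2)$ has index $5$ and defect $2$, but the Pl\"ucker ring is not a complete intersection. The same manifold has defect $0$ for its rank two bundle.
\end{eg}

\subsection{Small subalgebras}

The \emph{strength} of a homogeneous polynomial $g$ is the least number of terms in an expression $g=\sum a_jb_j$ with $a_j$, $b_j$ homogeneous of positive degree. A non-zero linear form has infinite strength. We use the following theorem.

\begin{thm}[Ananyan--Hochster~\cite{AH}]\label{thm:AH}
Given $a$ and $d$ there is a constant, independent of the number of variables, with the following property. Let $L$ be a graded vector space of polynomials of positive degrees at most $d$, with $\dim L\leq a$. If the strength of every non-zero homogeneous element of $L$ exceeds this constant, then any homogeneous basis of $L$ is a regular sequence.
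\end{thm}

Their construction of small subalgebras can be made equivariant, as follows.

\begin{lem}\label{lem:small}
Given $a$, $d$ and $\br$ there is a constant $b$ with the following property. Let $U=\bigoplus_i\Hom(\C^{m_i},\C^{r_i})$, where the $m_i$ are arbitrary. Let $L\subset\C[U]$ be a $G$-stable graded subspace, in positive degrees at most $d$, with $\dim L\leq a$. Then $L$ lies in the subalgebra generated by a regular sequence of at most $b$ forms, of positive degrees at most $d$, whose span is $G$-stable.
\end{lem}

\begin{proof}
If a homogeneous basis of $L$ is not a regular sequence then, by Theorem~\ref{thm:AH}, some non-zero $g\in L$ of degree $e$ has the form $\sum a_jb_j$ with a bounded number of terms. Replace the degree $e$ part of $L$ by a $G$-stable complement to the span of $G\cdot g$, and add the spans of $G\cdot a_j$ and $G\cdot b_j$ to the parts of lower degree. The algebra generated by the new space contains $L$.

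Only finitely many irreducible representations occur in $\C[U]$ in degrees at most $d$, and they come from a list that is independent of the $m_i$. So the $G$-span of a single polynomial has bounded dimension, and the dimension of the new space is bounded in terms of $\dim L$, $d$ and $\br$. The sequence $(\dim L_d,\dots,\dim L_1)$ has decreased in the lexicographic order, which is a well-ordering, and there are only finitely many possibilities for the new sequence. The lemma follows by induction on this sequence.
\end{proof}

\subsection{Key varieties}

In the rest of the paper, \emph{bounded} means bounded in terms of $\br$ and $\delta$. Let $(X,W)$ have rank $\br$ and defect $\delta$, with $\theta_i\geq2r+2$ for all $i$. Choose $\theta_i-2r-2$ general sections of each $W_i$. They define an equivariant map
\[
u\colon Z\to U=\bigoplus_i\Hom(\C^{\theta_i-2r-2},\C^{r_i}).
\]
By Proposition~\ref{prop:cut}, their common zero locus $X_0\subset X$ belongs to the bounded family in Proposition~\ref{prop:bounded}. By Lemma~\ref{lem:restrict}, the scheme $u^{-1}(0)$ is the associated affine variety $Z_0=\Spec R_0$, and
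\begin{equation}\label{eq:dim}
\dim Z=\dim U+\dim Z_0.
\end{equation}
We now show that $Z$ is pulled back from a scheme $K$ of bounded dimension. This plays the role of a key variety.

\begin{prop}\label{prop:key}
There exist:
\begin{itemize}
\item a representation $V'$ from the list in Proposition~\ref{prop:bounded};
\item a polynomial representation $E$ of $G$, of bounded dimension and degree, with no trivial summand;
\item a flat equivariant map $f\colon U\to E$ whose components are homogeneous of positive degree;
\item a closed $G$-stable subscheme $K\subset E\times V'$;
\end{itemize}
such that $Z$ is equivariantly isomorphic, over $U$, to a connected component of $U\times_EK$.
\end{prop}

\begin{proof}
Write $Z_0$ as the zero scheme of $\Phi_0\colon V'\to F$, as in Proposition~\ref{prop:bounded}. Since $G$ is reductive, the embedding $Z_0\to V'$ extends to an equivariant map $y\colon Z\to V'$, and the surjection $\C[V']\to R_0$ has an equivariant linear splitting $\sigma$. Consider the equivariant linear map
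\begin{equation}\label{eq:span}
\C[U]\otimes R_0\to R,\qquad a\otimes b\mapsto a(u)\cdot\sigma(b)(y).
\end{equation}
Let $\fu\subset R$ be the ideal generated by the components of $u$, so that $R/\fu=R_0$. By induction on $k$, the map \eqref{eq:span} is surjective modulo $\fu^k$. Krull's intersection theorem gives $\bigcap_k\fu^k=0$. Each isotypic component of $R$ is finite-dimensional, and so meets $\fu^k$ trivially for large $k$. Hence \eqref{eq:span} is surjective. In particular $(u,y)\colon Z\to U\times V'$ is a closed embedding.

Next we lift the equations. The equivariant map $\Phi_0\circ y\colon Z\to F$ is the image under \eqref{eq:span} of an invariant tensor
\[
\tau=\sum_k\tau_k,\qquad \tau_k\in(\Sym^kU^*\otimes R_0\otimes F)^G=H^0\big(X_0,(\Sym^kU^*\otimes F)_{X_0}\big).
\]
Reducing modulo $\fu$ shows that $\tau_0=0$. There are finitely many possibilities for $F$, and the degree of $X_0$ is bounded. So Lemma~\ref{lem:slope} gives a bounded $k_0$ such that $\tau_k=0$ for $k>k_0$. For $k\leq k_0$ the irreducible constituents of $\Sym^kU^*\otimes F$ come from a finite list, which is independent of the $\theta_i$. The tensor $\tau$ involves only the isotypic components of $R_0$ dual to these, and their sum has bounded dimension. Choose a basis $b_1,\dots,b_p$ of this sum and write $\tau=\sum a_j\otimes b_j$, where $a_j\colon U\to F$ is polynomial of degree at most $k_0$ and $a_j(0)=0$. Then
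\[
\Phi\colon U\times V'\to F,\qquad\Phi(u,y)=\Phi_0(y)-\sum_{j=1}^pa_j(u)\,\sigma(b_j)(y),
\]
is equivariant, vanishes on $Z$, and restricts to $\Phi_0$ at $u=0$.

Let $J$ be the ideal of $Z$ in the scheme $\Phi^{-1}(0)$. Both schemes have the same fibre $Z_0$ over $0\in U$. As $Z$ is Cohen--Macaulay, \eqref{eq:dim} implies that the components of $u$ form a regular sequence along $Z_0$. Thus $\operatorname{Tor}_1^{\C[U]}(R,\C)=0$, and so $J\otimes_{\C[U]}\C=0$. By Nakayama's lemma the support of $J$ does not meet $Z_0$. This support is closed and invariant, and $Z_0$ contains the closed orbit of $Z$, so the support does not meet $Z$ at all. That is, $Z$ is a connected component of $\Phi^{-1}(0)$.

The homogeneous parts of the components of the $a_j$ span a graded subspace of $\C[U]$ of bounded dimension and degree. It is $G$-stable because $\tau$ is invariant. Apply Lemma~\ref{lem:small} to this subspace, let $E^*\subset\C[U]$ be the span of the resulting regular sequence, and let $f\colon U\to E$ be the corresponding map. A map given by a homogeneous regular sequence is flat and surjective. We have $\Phi(u,y)=\widetilde\Phi(f(u),y)$ for a polynomial map $\widetilde\Phi\colon E\times V'\to F$, which is equivariant because $f$ is surjective. Take $K=\widetilde\Phi^{-1}(0)$. Then $U\times_EK=\Phi^{-1}(0)$.
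\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the notation of Proposition~\ref{prop:key}. The number $\dim Z_0+\dim E$ is bounded, so we may choose $\theta_0\geq2r+2$, depending only on $\br$ and $\delta$, such that
\begin{equation}\label{eq:theta}
\theta_0-r>\dim Z_0+\dim E.
\end{equation}
Suppose that $\theta_i\geq\theta_0$ for all $i$. Let $z=(0,y_0)\in U\times V'$ be a point of the closed orbit of $Z$, and let $\kappa=(0,y_0)\in E\times V'$ be its image in $K$. The orbit of $y_0$ in $V'$ is closed, so its stabiliser $G_0$ is reductive.

We first show that $K$ is smooth at $\kappa$. The projection $U\times_EK\to K$ is flat, with fibre $f^{-1}(0)\times\{y_0\}$ over $\kappa$. This fibre is a cone with vertex $z$. It is therefore connected, and lies in $Z$. By \eqref{eq:dim} its codimension in $Z$ is $\dim Z_0+\dim E$. Proposition~\ref{prop:cone} and \eqref{eq:theta} now show that it meets the smooth open set $P$. Regularity descends along flat local homomorphisms~\cite[Theorem~23.7]{Matsumura}, so $K$ is smooth at $\kappa$.

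Next we linearise. Let $K^\circ$ be the irreducible component of $K$ through $\kappa$. By flatness $Z$ dominates $K^\circ$, so $K^\circ$ has only constant invariants and $G\cdot\kappa$ is its only closed orbit. The singular locus of $K$ meets $K^\circ$ in a closed invariant set that avoids this orbit, and which is therefore empty. So $K^\circ$ is a smooth connected component of $K$. By Luna's slice theorem~\cite{Luna}, a smooth affine $G$-variety with only constant invariants is an equivariant vector bundle over its closed orbit. Thus
\[
K^\circ\cong G\times_{G_0}N,
\]
where $N$ is the normal space to $G\cdot\kappa$ in $K^\circ$ at $\kappa$.

There are finitely many possibilities for $V'$ and for $E$. The stabilisers of closed orbits in a given representation fall into finitely many conjugacy classes~\cite{Luna}, and we may move $z$ within its orbit. Also $N$ is a $G_0$-summand of $E\oplus V'$. So the triple $(G_0,N,E)$ can be taken from a finite list.

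Let $\phi\colon N\to E$ be the restriction of the projection $K^\circ\to E$. It is $G_0$-equivariant, and $\phi(0)=0$. Set $V=N\oplus U$ and
\[
s\colon V\to E,\qquad s(\nu,u)=f(u)-\phi(\nu).
\]
Since $f$ is flat, $s^{-1}(0)$ is a complete intersection of codimension $\dim E$. By construction
\[
U\times_EK^\circ=G\times_{G_0}s^{-1}(0).
\]
Hence $Z=G\times_{G_0}Z_1$, where $Z_1$ is the connected component of $s^{-1}(0)$ that contains the origin. As $Z$ is normal, so is $Z_1$.

It remains to rule out non-constant invariants on $V$ and other components of $s^{-1}(0)$. We claim that for all $k\geq0$, every $G_0$-equivariant polynomial map $g\colon V\to(E^*)^{\otimes k}$ that vanishes on $Z_1$ is zero. Lift the idempotent that defines $Z_1\subset s^{-1}(0)$ to an invariant $e\in\C[V]^{G_0}$. Then $e(0)=1$, and the components of $eg$ lie in the ideal generated by those of $s$. Averaging over $G_0$, we can write
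\[
eg=\langle g',s\rangle
\]
for an equivariant polynomial map $g'\colon V\to(E^*)^{\otimes(k+1)}$. The restriction of $g'$ to $Z_1$ is a section of $(E_X^*)^{\otimes(k+1)}$ on $X$. Since $E$ is polynomial and has no trivial summand, this section is zero by Lemma~\ref{lem:slope}. So $g'$ also vanishes on $Z_1$, and we can repeat the argument. As $s(0)=0$, it follows that $g$ vanishes to infinite order at the origin. This proves the claim.

An invariant $h\in\C[V]^{G_0}$ is constant on $Z_1$, because $\cO(Z_1)^{G_0}=R^G=\C$. Applying the claim to $h-h(0)$ proves (1). Every non-empty closed invariant subset of $V$ therefore contains the origin. So $s^{-1}(0)=Z_1$, which proves (2). Finally, the $\chi$-semistable locus of $Z=G\times_{G_0}Z_1$ is the frame bundle $P$. Thus $P=G\times_{G_0}Z_1^{ss}$, and $Z_1^{ss}\to X$ is a reduction of the structure group of $P$ to $G_0$. This proves (3), and completes the proof. \qed

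\end{document}
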